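\documentclass{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{expl}[thm]{Example}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}
\title{Limit groups over coherent right-angled Artin groups, without towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Casals-Ruiz, Duncan and Kazachkov showed that the $\BZ[t]$-completion of a group $G$ in a certain class $\cC$ is an iterated centraliser extension which is fully residually $G$, and that every limit group over a coherent RAAG $\GG$ embeds in $\GG^{\BZ[t]}$. Short proofs of both results are given. For the first, $\cC$ is replaced by a larger class defined by two axioms. For the second, equations over $\GG$ are reduced directly to equations over free groups, and a dimension argument takes the place of graph towers.
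\end{abstract}
\maketitle

\section{Introduction}

Every group admits powers with integer exponents, and it is often useful to allow exponents from a larger ring $A$. Lyndon \cite{Lyn} axiomatised the resulting $A$-groups in order to describe solutions of equations over a free group $F$ by words with parameters, and he proved that $F^{\BZ[t]}$ is fully residually free. Myasnikov and Remeslennikov \cite{MR} built the $A$-completion $G^A$ as an iterated centraliser extension (ICE) when $G$ is torsion-free and its maximal abelian subgroups are malnormal. Kharlampovich and Myasnikov \cite{KM98} proved the converse to Lyndon's theorem: every finitely generated fully residually free group embeds in $F^{\BZ[t]}$.

Results of this type have two halves. One shows first that $G^{\BZ[t]}$ is fully residually $G$, and then that it contains all limit groups over $G$. The first half was proved for torsion-free hyperbolic groups in \cite{BMR02}, using the big powers property, and both halves are known for toral relatively hyperbolic groups \cite{KM12}.

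Casals-Ruiz, Duncan and Kazachkov \cite{CDK} established both halves for coherent right-angled Artin groups (RAAGs). For the first they introduce a class $\cC$, defined by seven axioms involving a generating set and a set of representatives, and they follow these data through a transfinite sequence of amalgams. For the second they embed a limit group in a graph tower, using \cite{CRK} and the Makanin--Razborov theory of RAAGs on which it rests, and then rearrange the floors of the tower. We know of no other proof.

\medskip

The purpose of this paper is to prove these results more simply. We work in a class $\cD\supseteq\cC$ with just two axioms: the big powers property, and the requirement that distinct elements of an abelian centraliser are never conjugate.

\begin{thm*}[see Theorem \ref{thm:completion}]
Let $G$ be a group in $\cD$ satisfying Condition {\rm(R)} of Section \ref{sec:completion}. Then $G^{\BZ[t]}$ is an ICE of $G$. It is fully residually $G$, and has the same universal and existential theory as $G$.
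\end{thm*}

\begin{thm*}[see Corollary \ref{cor:raag} and Theorem \ref{thm:char}]
Let $\GG$ be a coherent RAAG. Then $\GG^{\BZ[t]}$ is an ICE and is fully residually $\GG$. Its finitely generated subgroups are exactly the limit groups over $\GG$.
\end{thm*}

These are the theorem and corollary announced in the introduction of \cite{CDK}. Remark \ref{rem:compare} explains two differences from the wording of \cite[Theorem 6.3]{CDK}. We include in Condition (R) the consequence that is drawn from it there, since without this the statement is false. We also replace the inductive clause $G^A\in\cC$ by $G^A\in\cD$.

For the first theorem we keep the construction of \cite{MR,BMR02,CDK}, but perform each level in one step and prove discrimination first. The retractions so obtained control conjugacy and powers, and the centralisers can then be read off the Bass--Serre tree.

The second theorem includes the theorem of Kharlampovich and Myasnikov. Its one deep ingredient is the classical Makanin--Razborov theorem \emph{for free groups}, which we quote. No result of \cite{CDK} or \cite{CRK} is used. The argument has two steps.
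\begin{itemize}
\item A Dehn twist by $c$ can be deformed to a twist by $c^t$. Each deformation yields a prime ideal in a fixed polynomial ring, so after finitely many deformations nothing more is gained. This turns each branch of a Makanin--Razborov diagram into a single parametric solution (Proposition \ref{prop:free}).
\item The group $\GG$ is a finite tree of abelian groups. Cutting geodesics in its Bass--Serre tree at canonical places turns a system over $\GG$ into a system over a free group, together with a system whose unknowns are supported on smaller subtrees (Lemma \ref{lem:code}). We then use induction.
\end{itemize}
Both steps have precedents. Louder \cite{Lou} combined analytic Dehn twists with the dimension of representation varieties to bound strict resolutions. Lifting equations to a free group is the method of Rips and Sela \cite{RS}. It was adapted to relatively hyperbolic groups by Dahmani \cite{Dah}, and equations over RAAGs were reduced to word equations by Diekert and Muscholl \cite{DM}. Our cutting rule resembles the standard paths of \cite{BBFS}.

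\section{Preamble}

We write $g^h=h^{-1}gh$, and $C(g)$ for the centraliser of $g$. Rings are associative and have additive group $A=\BZ\cdot1\oplus A'$, with $A'$ free abelian. Groups act on trees without inversions. Recall that finitely many pairwise commuting elliptic elements fix a common vertex.

\subsection{Right-angled Artin groups}
Let $\GG$ be the RAAG of a finite graph with vertex set $X$. Let $\GG[A]$ be the graph product, over the same graph, of copies $\{x^\alpha:\alpha\in A\}$ of the additive group of $A$. Thus $\GG=\GG[\BZ]\le\GG[A]$.

By the normal form theorem \cite{Gre,HW}, a product of syllables $x^\alpha$ is trivial if and only if it can be made empty by three moves: swapping neighbouring syllables whose vertices are adjacent, merging neighbouring syllables with the same vertex, and deleting a syllable with exponent $0$. In particular, the endomorphism $x\mapsto x^N$ of $\GG$ is injective for $N\ge1$.

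The group $\GG$ embeds in some $GL_d(\BZ)$ \cite{HW}. Precomposing with $x\mapsto x^N$, where $N=|GL_d(\BZ/3)|$, gives an embedding
\[\rho:\GG\to 1+3M_d(\BZ).\]

\subsection{Coherent RAAGs}
The group $\GG$ is coherent if and only if its graph is chordal \cite{Dro}. In that case the maximal cliques $X_v$ can be indexed by the vertices $v$ of a finite tree $\Delta$ so that, for each $x\in X$, the set $\{v:x\in X_v\}$ spans a subtree \cite{Gav}. From now on $\GG$ is coherent.

Comparing presentations, $\GG[A]$ is the fundamental group of the tree of groups over $\Delta$ with vertex groups $A^{X_v}$ and edge groups $A^{X_v\cap X_w}$. Let $T\supseteq\Delta$ be the Bass--Serre tree. The \emph{type} of a vertex of $T$ is its image in $\Delta$. The abelianisation $\GG[A]\to A^X$ is injective on vertex stabilisers, so
\begin{equation}\label{eq:comm}
\text{an elliptic element of the commutator subgroup is trivial.}
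\end{equation}

Now take $A=\BZ$. Put $\GG_v=\la X_v\ra$ and, for a subtree $S$ of $\Delta$, put $\GG_S=\la\GG_v:v\in S\ra$. Then $T_S=\GG_S\cdot S$ is a subtree of $T$, and all its types lie in $S$.

\begin{lem}\label{lem:path}
Let $p\in g\Delta$ and $p'\in g'\Delta$ be vertices of $T$, and let $v_0,\dots,v_l$ be the successive types along $[p,p']$. Then $g^{-1}g'\in\GG_{v_0}\cdots\GG_{v_l}$.
\end{lem}
\begin{proof}
Every edge lies in a translate of $\Delta$. If $h\Delta$ and $h'\Delta$ share a vertex of type $v$, then $h^{-1}h'\in\GG_v$.
\end{proof}

\subsection{Limit groups}
A family of homomorphisms $H\to G$ \emph{discriminates} $H$ if, for each finite subset of $H\setminus\{1\}$, some member of the family kills no element of the subset. If such a family exists, $H$ is \emph{fully residually} $G$, and if also $G\le H$, the two groups have the same universal and existential theory. A \emph{limit group over} $G$ is a finitely generated fully residually $G$ group.

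Since $\GG$ is linear, Hilbert's basis theorem shows that any system of equations in finitely many unknowns has the same solutions in $\GG$ as a finite subsystem. It follows that the limit groups over $\GG$ are the finitely generated models of its universal theory.

Let $F$ be a subgroup of a group $H$. Suppose that $H=U*_CV$ or $H=\la U,s\mid s^{-1}xs=\psi(x),\ x\in C\ra$, with $F\le U$, and that $c\in H$ centralises $C$. The associated \emph{twist} is the endomorphism of $H$ which fixes $U$ pointwise and conjugates $V$ by $c$, respectively sends $s$ to $cs$.

\begin{thm}[Makanin--Razborov diagrams; \cite{Raz}, \cite{KM98}, {\cite[\S8]{Sel}}]\label{thm:MR}
Let $F$ be a non-abelian free group of finite rank. Let $\Sigma(\bar y)$ be a finite system of equations with coefficients in $F$ which has a solution in $F$, and put $H=\la F,\bar y\mid\Sigma\ra$. There are finitely many chains
\[H=H_0\xrightarrow{q_1}H_1\xrightarrow{q_2}\cdots\xrightarrow{q_k}H_k=F\]
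of finitely generated groups containing $F$, and homomorphisms fixing $F$, with the following property. Every retraction $H\to F$ equals $q_k\mu_{k-1}\cdots q_1\mu_0$ for one of the chains, where each $\mu_i$ is a finite composition of twists of $H_i$.
\end{thm}

In the usual formulation (see \cite[\S1.5]{Tou}), the $\mu_i$ are products of Dehn twists and of automorphisms of abelian vertex groups fixing the incident edge groups, and the last map is an arbitrary retraction $F*F(\bar z)\to F$. These abelian automorphisms are products of elementary moves $s\mapsto cs$ on basis elements (inversion is the case $c=s^{-2}$), and such moves are twists in our sense. An arbitrary retraction $F*F(\bar z)\to F$ is the one killing $\bar z$, preceded by twists $z\mapsto cz$ with $c\in F$.

\section{The class $\cD$}

Call $g\in G$ \emph{regular} if $C(g)$ is abelian, and \emph{singular} otherwise. An \emph{abelian centraliser} is the centraliser of a regular element. A regular element $u$ lies in exactly one abelian centraliser, namely $C(u)$. Call a subgroup of $G$ \emph{fusion-free} if no two distinct elements of it are conjugate in $G$. A tuple $(u_1,\dots,u_k)$ of non-trivial elements is \emph{generic} if $[u_i,u_{i+1}]\ne1$ for all $i<k$.

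\begin{defn}
A group $G$ belongs to $\cD$ if it satisfies the following two axioms.
\begin{itemize}
\item[(BP)] For every generic tuple, $u_1^{n_1}\cdots u_k^{n_k}\neq1$ once all the $n_i$ are large enough.
\item[(FF)] Every abelian centraliser is fusion-free.
\end{itemize}
\end{defn}

We have $\cC\subseteq\cD$: in \cite[Definition 3.4]{CDK}, axiom $\cC2$ is (BP), and axioms $\cC5$(a) and $\cC6$ give (FF). Note that (FF) makes abelian centralisers self-normalising.

\begin{lem}\label{lem:bp}
Let $G$ satisfy {\rm(BP)}.
\begin{enumerate}
\item $G$ is torsion-free, and $C(u^n)=C(u)$ for $n\ne0$.
\item If $g\in G$ and $(v_1,\dots,v_k)$ is generic, $k\ge1$, then $gv_1^N\cdots v_k^N\ne1$ for all large $N$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The case $k=1$ of (BP) excludes torsion. If $v$ commutes with $u^n$ but not with $u$, then the generic tuple $(u,v,u^{-1},v^{-1})$ violates (BP).

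(2) If the product is trivial for $N$ and for $N'$, then
\[v_k^{-N}\cdots v_2^{-N}v_1^{N'-N}v_2^{N'}\cdots v_k^{N'}=1.\]
By (BP) this is impossible when $N$ and $N'-N$ are large.
\end{proof}

\begin{lem}\label{lem:axis}
Let a group satisfying {\rm(BP)} act on a tree with abelian, fusion-free edge stabilisers. Let $g$ be hyperbolic, and let $O$ be the pointwise stabiliser of its axis. Then $C(g)=\la z\ra\times O$ for some hyperbolic $z$. This group is abelian and fusion-free, and $O$ is the set of its elliptic elements.
\end{lem}
\begin{proof}
Let $E$ be the group of elements which act on the axis by translations, so that $C(g)\le E$ and $E/O\cong\BZ$. The normal subgroup $O$ of $E$ lies in an edge stabiliser, so it is fusion-free and hence central. Thus $E=\la z\ra\times O=C(g)$.

Suppose that $a,a^h\in E$. If $a$ is elliptic then both lie in $O$, so they are equal. Otherwise $h$ preserves the axis, so $h^2\in E$. Then $h\in C(g)$ by Lemma \ref{lem:bp}(1), and again $a^h=a$.
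\end{proof}

Property (BP) for coherent RAAGs is due to Blatherwick (see \cite[\S3]{CDK}). We include a proof.

\begin{lem}\label{lem:raagD}
The group $\GG[A]$ belongs to $\cD$.
\end{lem}
\begin{proof}
Elements of finite order are elliptic, hence trivial, which gives (BP) for $k=1$. Let $\hat T$ be the set of vertices and ends of $T$. Recording on which side of each edge a point lies identifies $\hat T$ with a closed subset of a product of two-point spaces. So $\hat T$ is compact and half-trees are open. By \eqref{eq:comm}, stabilisers of points of $\hat T$ are abelian. Hence non-commuting elements have disjoint fixed sets in $\hat T$.

For $u\neq 1$ the set $\Fix(u)$ is non-empty, and its complement is a disjoint union of open sets permuted freely by $\la u\ra$. If $u$ is hyperbolic, take the fibres of the projection to the axis. If $u$ is elliptic, take the half-trees hanging off its fixed subtree; edge groups are direct factors of torsion-free vertex groups, so a non-trivial power of $u$ fixes no further edges. A compact set disjoint from $\Fix(u)$ meets only finitely many of these open sets. Consequently, if a sequence $p_j$ has no cluster point in $\Fix(u)$ and $n_j\to\infty$, then all cluster points of $u^{n_j}p_j$ lie in $\Fix(u)$.

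Suppose that $(u_1,\dots,u_k)$ is generic, $k\ge2$, and $u_1^{n_1}\cdots u_k^{n_k}=1$ along a sequence in which all $n_i\to\infty$. Choose $p\in\Fix(u_{k-1})$, so that $p\notin\Fix(u_k)$. By descending induction on $i$, all cluster points of $u_i^{n_i}\cdots u_k^{n_k}p$ lie in $\Fix(u_i)$. Taking $i=1$ gives $p\in\Fix(u_1)$. Then $u_2^{n_2}\cdots u_k^{n_k}p=p$, so also $p\in\Fix(u_2)$, a contradiction. This proves (BP).

Vertex stabilisers are fusion-free by \eqref{eq:comm}. So (FF) holds for an abelian centraliser consisting of elliptic elements, since any two of these fix a common vertex. Lemma \ref{lem:axis} covers the others.
\end{proof}

\section{Preservation operations}

Let $G\in\cD$ be non-trivial. Let $C_i=C(u_i)$, with $u_i\ne1$, represent the conjugacy classes of abelian centralisers of $G$. For each $i$ let $B_i=C_i\times K_i$, where $K_i$ is free abelian, possibly trivial. The \emph{tree extension of centralisers} $G^*$ is obtained by amalgamating every $B_i$ with $G$ along $C_i$. It acts on the Bass--Serre tree of this star of groups.

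\begin{thm}\label{thm:star}\
\begin{enumerate}
\item $G^*$ is discriminated by retractions onto $G$.
\item Let $b\in B_i$, and suppose that $b$ is not a singular element of $G$. If $h\in G^*$ and $b^h\in B_j$, then $j=i$ and $h\in B_i$.
\item The singular elements of $G^*$ are the conjugates of the singular elements of $G$. Its abelian centralisers are the conjugates of the $B_i$ and the centralisers of hyperbolic elements, and Lemma \ref{lem:axis} applies to the latter.
\item $G^*\in\cD$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Write a non-trivial element as $gk_1^{h_1}\cdots k_n^{h_n}$, with $g,h_j\in G$, $k_j\in K_{i_j}$ and $n$ minimal. Then each $k_j\ne1$. Consecutive subgroups $C_{i_j}^{h_j}$ are distinct, for otherwise $i_j=i_{j+1}$ and $h_jh_{j+1}^{-1}\in C_{i_j}$, and two factors merge.

Given finitely many elements written in this way, choose homomorphisms $\lambda_i:K_i\to\BZ$ which kill none of the $k_j$ that occur. Let $r_N$ be the retraction sending $k\in K_i$ to $u_i^{N\lambda_i(k)}$. It maps the element above to $gv_1^N\cdots v_n^N$, where $C(v_j)=C_{i_j}^{h_j}$ by Lemma \ref{lem:bp}(1). Commuting regular elements have the same centraliser, so $(v_1,\dots,v_n)$ is generic. The image is therefore non-trivial for all large $N$, by Lemma \ref{lem:bp}(2), or trivially if $n=0$.

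(2) Let $p$ and $p_i$ be the vertices corresponding to $G$ and $B_i$. If $b\notin C_i$, then $b$ fixes only $p_i$. Suppose that $b\in C_i$, so that $b$ is regular in $G$. The edges at $p$ correspond bijectively, through their stabilisers, to the abelian centralisers of $G$. So $b$ fixes just one edge at $p$. The same holds at every neighbour of $p_i$, since $B_i$ centralises $b$ and permutes these neighbours transitively. In either case $p_i$ is the only vertex fixed by $b$ outside the orbit of $p$. As $b$ fixes $hp_j$, we get $hp_j=p_i$.

(3) A generic tuple in $G^*$ remains generic under some retraction, so $G^*$ satisfies (BP). If $c,c^h\in C_i$, then applying any retraction $r$ gives $c^h=c^{r(h)}=c$. So edge stabilisers are fusion-free, Lemma \ref{lem:axis} applies, and hyperbolic elements are regular. An elliptic element is conjugate either to a singular element of $G$, which stays singular, or to an element $b$ as in (2), whose centraliser is $B_i$.

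(4) It remains to see that $B_i$ is fusion-free. Of two conjugate elements of $B_i$, either one is as in (2), or both lie in $C_i$. In both cases they are equal.
\end{proof}

\section{Exponential groups}

\begin{defn}[\cite{Lyn,MR}]
An \emph{$A$-group} is a group $G$ with a map $G\times A\to G$, $(g,\alpha)\mapsto g^\alpha$, such that
\begin{enumerate}
\item $g^1=g$, $g^0=1$ and $1^\alpha=1$;
\item $g^{\alpha+\beta}=g^\alpha g^\beta$ and $g^{\alpha\beta}=(g^\alpha)^\beta$;
\item $(g^h)^\alpha=(g^\alpha)^h$;
\item $(gh)^\alpha=g^\alpha h^\alpha$ whenever $[g,h]=1$.
\end{enumerate}
In a \emph{partial $A$-group} the map is defined on a conjugation-invariant subset of $G\times A$, and the axioms hold whenever their terms are defined. A \emph{partial $A$-homomorphism} is a homomorphism preserving the powers that are defined. The \emph{$A$-completion} $G^A$ is an $A$-group, generated as such by the image of a partial $A$-homomorphism $G\to G^A$, through which every partial $A$-homomorphism from $G$ to an $A$-group factors uniquely.
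\end{defn}

An ordinary group is regarded as a partial $A$-group in which only integer powers, and powers of $1$, are defined. By axiom (3), $g^\alpha$ commutes with everything that commutes with $g$. Hence centralisers are closed under powers, powers of singular elements are singular, and maximal abelian subgroups of an $A$-group are $A$-modules. So for abelian $C$ the completion $C^A$ is the quotient of $C\otimes_\BZ A$ by the submodule generated by the elements $c^\alpha\otimes1-c\otimes\alpha$.

\begin{expl}\label{ex:ab}
Let $C=M\times O$, where $M$ is free abelian and $O$ is an $A$-module, and suppose that non-integer powers are defined only on $O$. Then $C^A=(M\otimes A)\times O=C\times(M\otimes A')$.
\end{expl}

\section{$A$-completion of groups in $\cD$}\label{sec:completion}

A partial $A$-group $G$ satisfies \emph{Condition} (R) if the following hold.
\begin{itemize}
\item[(R1)] All powers of all singular elements are defined.
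\item[(R2)] Every abelian centraliser $C$ embeds in $C^A$, and $C^A=C\times K$ with $K$ free abelian.
\end{itemize}
For such a group $G\in\cD$ we form $G^*$ with $B_i=C_i^A$. By Lemma \ref{lem:step} below the construction can be repeated, giving a chain
\[G=G^{(0)}\le G^{(1)}\le G^{(2)}\le\cdots,\qquad G^{(n+1)}=(G^{(n)})^*.\]
Its union is the \emph{iterated centraliser extension} (ICE) of $G$ by $A$.

\begin{thm}\label{thm:completion}
Let $G\in\cD$ be a partial $A$-group satisfying {\rm(R)}. Then $G^A$ is the ICE of $G$ by $A$. It belongs to $\cD$ and is discriminated by retractions onto $G$. In particular it has the same universal and existential theory as $G$.
\end{thm}

\begin{lem}\label{lem:step}
The powers on $G$ and on the $B_i$ extend to a partial $A$-group structure on $G^*$, in which all powers of elliptic elements are defined and {\rm(R)} holds. Every partial $A$-homomorphism from $G$ to an $A$-group extends uniquely to one on $G^*$.
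\end{lem}
\begin{proof}
Let $s$ be a singular element of $G$, or an element of some $B_i$ which is not one. For $h\in G^*$ put $(s^h)^\alpha=(s^\alpha)^h$. In the second case this is well defined by Theorem \ref{thm:star}(2). In the first, for each retraction $r:G^*\to G$,
\[r\bigl((s^\alpha)^h\bigr)=\bigl(s^{r(h)}\bigr)^\alpha=r(s^h)^\alpha .\]
The right side depends only on $s^h$, and retractions separate points, so it is again well defined. We have now defined the powers of all elliptic elements, and we give hyperbolic elements only their integer powers. The given powers are unchanged, because the module structure of $C_i^A$ extends the powers on $C_i$.

Axiom (3) holds by construction. Each instance of the other axioms involves finitely many commuting elliptic elements, which after conjugation lie in some $B_i$ or in $G$. If they lie in $G$ and one is regular, they are conjugate into some $C_i\le B_i$. So we need only the axioms in the modules $B_i$ and for singular elements of $G$, and these hold.

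Singular elements are elliptic, which gives (R1). Condition (R2) is trivial for the modules $B_i$. In the centraliser $\la z\ra\times O$ of a hyperbolic element, the elliptic part $O$ is closed under powers, so Example \ref{ex:ab} gives (R2) with $K\cong A'$.

Finally, a partial $A$-homomorphism from $G$ to an $A$-group extends uniquely from each $C_i$ to $C_i^A$. These extensions glue to a homomorphism on $G^*$, which preserves powers by their definition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:completion}]
Let $\bar G=\bigcup G^{(n)}$. Elements of $G^{(n)}$ are elliptic in $G^{(n+1)}$, so $\bar G$ is an $A$-group. It is generated as such by $G$, and it has the universal property by Lemma \ref{lem:step}. Thus $\bar G=G^A$.

Composing retractions $G^{(m+1)}\to G^{(m)}$ for $m\ge n$ gives a retraction $\bar G\to G^{(n)}$. By Theorem \ref{thm:star}(1), $\bar G$ is therefore discriminated by retractions onto $G$. A failure of (BP) or (FF) in $\bar G$ would already occur in some $G^{(n)}$, so $\bar G\in\cD$.
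\end{proof}

\begin{rem}\label{rem:compare}
(a) Condition (R1) is condition (R)(i) of \cite{CDK}. Condition (R2) is what \cite{CDK} deduce from their condition (R)(ii), in their Proposition 6.1, and they need it in this form to define the ICE and to apply their Proposition 4.8. It has to be assumed, because it does not follow for arbitrary partial actions. For example, let $A=\BZ[t]$, and let the subring $\BZ[2t]$ act on a free group $G$ of rank two through $2t\mapsto1$. The literal hypotheses of \cite[Theorem 6.3]{CDK} hold, with $C^A=\BZ[1/2]$. But a basis element of $G$ survives in $G^A$ and has $2^k$-th roots there for all $k$, so $G^A$ is not residually $G$.

(b) The statement of \cite[Theorem 6.3]{CDK} also records its induction hypothesis, that $G^A\in\cC$. We neither use nor prove this clause. It cannot be checked with the generating sets proposed in \cite[Theorem 4.2]{CDK}: in $\la a,b,s\mid[[a,b],s]\ra$ no two of $a,b,s$ commute, so the centraliser of $[a,b]$ does not split as axiom $\cC5$(b) requires.
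\end{rem}

\subsection*{Applications}

\begin{cor}\label{cor:raag}
For a coherent RAAG $\GG$, the completion $\GG^A$ is the ICE of $\GG[A]$ by $A$, and is discriminated by retractions onto $\GG$. As an abstract group it depends only on $\GG$ and the rank of $A'$.
\end{cor}
\begin{proof}
The vertex stabilisers in $\GG[A]$ are $A$-modules, and the edge stabilisers are submodules. Since fixed sets are connected, this defines the powers of elliptic elements, and the axioms hold because commuting elliptic elements fix a common vertex. By Lemma \ref{lem:axis}, singular elements are elliptic. An abelian centraliser either consists of elliptic elements, and is a module, or is as in Example \ref{ex:ab} with $M\cong\BZ$. So (R) holds, and Theorem \ref{thm:completion} applies by Lemma \ref{lem:raagD}.

A homomorphism $f$ from $\GG$ to an $A$-group extends uniquely to a partial $A$-homomorphism on $\GG[A]$, by $x^\alpha\mapsto f(x)^\alpha$. Hence $\GG^A=\GG[A]^A$. Given finitely many non-zero elements of $A$, some additive map $A\to\BZ$ fixing $1$ kills none of them. By the normal form theorem, the induced retractions $\GG[A]\to\GG$ discriminate $\GG[A]$.

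The group $\GG[A]$ and its tree depend only on the additive group of $A$. At each later stage, the centralisers which grow are those of the hyperbolic elements of the preceding tree, and each is multiplied by $A'$. This proves the last statement.
\end{proof}

\section{Parametric solutions over coherent RAAGs}

Let $R=\BZ[t_1,t_2,\dots]$. By Corollary \ref{cor:raag}, $\GG^R\cong\GG^{\BZ[t]}$ as groups. We work in $\GG^R$, where a new parameter is always available.

\subsection{Domination}
Let $\cO$ be the union over $m$ of the $3$-adic completions of the rings $\BZ[t_1,\dots,t_m]$. It is an integral domain, and each of its elements involves finitely many $t_j$. The maps $\exp$ and $\log$ are inverse bijections between $3M_d(\cO)$ and $1+3M_d(\cO)$, and $M^\alpha=\exp(\alpha\log M)$ makes the latter an $R$-group. So $\rho$ extends to a power-preserving homomorphism $\rho:\GG^R\to1+3M_d(\cO)$.

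For a finite tuple $\bar\eta$ in $\GG^R$, let $I(\bar\eta)$ be the ideal of integer polynomials that vanish at the entries of the matrices $\rho(\eta_i)^{\pm1}$. Say that $\bar\eta$ \emph{dominates} a tuple $\bar\zeta$ of the same length, and write $\bar\eta\succeq\bar\zeta$, if $I(\bar\eta)\subseteq I(\bar\zeta)$. We use four properties.
\begin{itemize}
\item[(D1)] Domination is transitive, and is preserved when one tuple of group words is evaluated on both sides.
\item[(D2)] If $\rho(\bar\zeta)$ is obtained from $\rho(\bar\eta)$ by substituting integers for some of the $t_j$, then $\bar\eta\succeq\bar\zeta$.
\item[(D3)] If $\bar\eta\succeq\bar g$, where $\bar g$ lies in $\GG$, then $\bar g$ satisfies every relation that $\bar\eta$ does.
\item[(D4)] Every non-empty set of tuples of a given length contains one whose ideal is minimal.
\end{itemize}
The first two are immediate, and (D3) holds because $\rho$ is injective on $\GG$. For (D4), the ideals are prime, since $\cO$ is a domain, and they lie in a ring of finite Krull dimension.

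\subsection{Equations over free groups}

\begin{prop}\label{prop:free}
Let $F$ be a non-abelian free group with finite basis $\bar b$, and let $\Sigma(\bar y,\bar b)$ be a finite system of equations over $F$. Let $\bar\xi$ be a tuple in $\GG^R$, let $\bar\beta$ be a subtuple of the same length as $\bar b$, and let $E$ be the $R$-subgroup generated by $\bar\beta$. There are finitely many tuples $\bar\eta$ in $E$ with $\Sigma(\bar\eta,\bar\beta)=1$ such that, for every solution $\bar w(\bar b)$ of $\Sigma$ in $F$, one of them satisfies
\[(\bar\xi,\bar\eta)\succeq(\bar\xi,\bar w(\bar\beta)).\]
\end{prop}
\begin{proof}
Let $\varphi:F\to E$ send $\bar b$ to $\bar\beta$. Let $H\ge F$ be generated by a finite tuple $\bar h$, and call $f:H\to E$ \emph{admissible} if it extends $\varphi$. Write $f\succeq f'$ if $(\bar\xi,f(\bar h))\succeq(\bar\xi,f'(\bar h))$. By (D1), this relation is preserved by precomposition.

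We claim that for each admissible $f$ there is an admissible $f^+$ such that $f^+\succeq f\mu$ for every finite composition of twists $\mu$. By (D4), choose $f^+$ with minimal ideal among the admissible maps that dominate $f$. Let $\tau$ be a twist, given by a splitting and an element $c$. Choose a variable $t$ which occurs in neither $\rho(\bar\xi)$ nor $\rho f^+(\bar h)$, and put $e=f^+(c)^t\in E$. Define $f_t$ to agree with $f^+$ on $U$, and to send $v\in V$ to $f^+(v)^e$, respectively $s$ to $ef^+(s)$. Since $e$ centralises $f^+(C)$, this is an admissible homomorphism. Substituting $t=0$ and $t=1$ gives
\[f_t\succeq f^+\quad\text{and}\quad f_t\succeq f^+\tau .\]
By minimality $f_t$ and $f^+$ have the same ideal, so $f^+\succeq f^+\tau$. This holds for all twists $\tau$. Precomposition and transitivity give $f^+\succeq f^+\mu\succeq f\mu$, as claimed.

For each chain in Theorem \ref{thm:MR}, put $f_k=\varphi$ and $f_{i-1}=(f_iq_i)^+$. By descending induction, $f_0\succeq\varphi q_k\mu_{k-1}\cdots q_1\mu_0$ for all choices of the $\mu_i$. Take $\bar\eta=f_0(\bar y)$.
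\end{proof}

\subsection{Equations over coherent RAAGs}

\begin{thm}\label{thm:dom}
Let $\Sigma$ be a finite system of equations without coefficients. Every sequence of solutions of $\Sigma$ in $\GG$ has a subsequence whose terms are all dominated by one solution of $\Sigma$ in $\GG^R$.
\end{thm}

Let $\cF$ be a family of subtrees of $\Delta$ which contains all single vertices and is closed under taking subtrees. Call a sequence in $\GG$ \emph{$\cF$-bounded} if its terms are products of boundedly many elements of the groups $\GG_S$, $S\in\cF$. We prove the theorem, by induction on $|\cF|$, for sequences of solutions with $\cF$-bounded coordinates. When $\cF$ contains $\Delta$, this is the full statement.

Two lemmas prepare the inductive step. Fix a maximal member $S$ of $\cF$ with $|S|\ge2$ vertices, and a vertex $o$ of $S$. Put $\cF'=\cF\setminus\{S\}$, and note that no member of $\cF'$ contains $S$. Call a sequence \emph{low} if it is $\cF'$-bounded. Call a segment of $T$ \emph{thin} if its types span a member of $\cF'$.

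\begin{lem}\label{lem:low}
If $(g_n)$ is low, then the vertices of $[o,g_no]$ are covered by boundedly many thin segments. Conversely, if $p_n\in g_n\Delta$, $p'_n\in g'_n\Delta$ and the vertices of $[p_n,p'_n]$ are so covered, then $(g_n^{-1}g'_n)$ is low.
\end{lem}
\begin{proof}
If $g\in\GG_{S'}$ with $S'\in\cF'$, then $[o,go]\subseteq\Delta\cup T_{S'}\cup g\Delta$. This is covered by one thin segment and at most $2|\Delta|$ single vertices, which are thin. For a product of such elements, the geodesic lies in the union of translates of the geodesics of the factors. The converse follows from Lemma \ref{lem:path}.
\end{proof}

Write $\GG_S=Q\times Z$, where $Z$ is generated by $X_Z=\bigcap_{v\in S}X_v$, and $Q$ by the remaining vertices of the cliques $X_v$, $v\in S$. There are at least two of these, because the cliques are maximal. Let $\cB$ be the set of elements of $Q$ which are products of at most three elements of groups $\GG_{S'}$, $S'\subsetneq S$. Let $\FF$ be the group generated by symbols $[g]$, $g\in\cB$, subject to $[1]=1$ and $[g^{-1}]=[g]^{-1}$. It is free, since $Q$ is torsion-free. Let $\pi:\FF\to Q$ send $[g]$ to $g$.

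\begin{lem}\label{lem:code}
There is a map $\sigma:Q\to\FF$, with $\pi\sigma(g)=g$ and $\sigma(g^{-1})=\sigma(g)^{-1}$, such that:
\begin{enumerate}
\item if $g_1\cdots g_k=1$, then $\sigma(g_1)\cdots\sigma(g_k)$ is a product of $k$ conjugates of words in $\ker\pi$ of length at most $3|S|+3$;
\item if $(g_n)$ is a low sequence in $Q$, then the words $\sigma(g_n)$ have bounded length.
\end{enumerate}
\end{lem}
\begin{proof}
A \emph{mark} is a segment of $T_S$ which contains vertices of all types in $S$, and is minimal with this property. The type of an endpoint of a mark occurs only once in it. No mark contains another, so the marks in an oriented segment are ordered in the same way by their first vertices and by their last vertices. If such a mark contains a given vertex $m$, it begins at the last vertex of some type up to and including $m$. Hence
\begin{equation}\label{eq:marks}
\text{a vertex of a segment lies in at most $|S|$ of the marks in that segment.}
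\end{equation}

The group $Q$ acts freely on the set of marks. Indeed, if $g\in Q$ preserves a mark, it fixes it pointwise, as the endpoints have different types. So the image of $g$ in $\BZ^X$ is supported on $\bigcap_{v\in S}X_v=X_Z$. Since $g\in Q$, this image is zero, and $g=1$ by \eqref{eq:comm}. Every mark contains a vertex of the orbit $\GG_So=Qo$. Choosing orbit representatives that contain $o$, we obtain a $Q$-equivariant map $\theta$ from marks to $Q$ with $\theta(\gamma)o\in\gamma$.

For $a,b\in Q$, let $\gamma_1,\dots,\gamma_r$ be the marks in $[ao,bo]$, in order. Put $\theta_0=a$, $\theta_j=\theta(\gamma_j)$ and $\theta_{r+1}=b$, and define
\[\sigma(a,b)=[\theta_0^{-1}\theta_1][\theta_1^{-1}\theta_2]\cdots[\theta_r^{-1}\theta_{r+1}].\]
These symbols exist. The segment $[\theta_jo,\theta_{j+1}o]$ contains no marks other than $\gamma_j$ and $\gamma_{j+1}$. Removing an edge from each mark in it leaves at most three pieces, each of which misses a type of $S$. So $\theta_j^{-1}\theta_{j+1}\in\cB$ by Lemma \ref{lem:path}.

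Clearly $\sigma(ga,gb)=\sigma(a,b)=\sigma(b,a)^{-1}$ for $g\in Q$, and $\pi\sigma(a,b)=a^{-1}b$. Put $\sigma(g)=\sigma(1,g)$.

(1) Let $m$ be the median of $ao$, $bo$ and $co$. The marks in $[ao,bo]$ are, in order, those in $[ao,m]$, at most $|S|$ others which contain $m$, and those in $[m,bo]$. Let $u_a$ be the initial part of $\sigma(a,b)$ with one symbol for each mark in $[ao,m]$. It is also the corresponding initial part of $\sigma(a,c)$. Defining $u_b$ and $u_c$ similarly, we have $\sigma(a,b)=u_aw_{ab}u_b^{-1}$ with $|w_{ab}|\le|S|+1$, and likewise for the other two sides. Thus
\[\sigma(a,b)\sigma(b,c)\sigma(c,a)=u_a\,w_{ab}w_{bc}w_{ca}\,u_a^{-1},\]
and this element lies in $\ker\pi$. Now put $a_i=g_1\cdots g_i$, with $a_0=1$, and multiply these identities for the triples $(1,a_{i-1},a_i)$, $i=1,\dots,k$.

(2) A mark is not contained in a thin segment. So, in a cover of $[o,g_no]$ by boundedly many thin subsegments, every mark contains an endpoint of one of them. By \eqref{eq:marks} the number of marks is bounded.
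\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dom}]
Fix the sequence of solutions, so that each unknown has a sequence of values. By passing to a subsequence, we may assume that any choice from a finite set is the same for all terms. We may also \emph{rewrite} the system. This means expressing the unknowns as words in finitely many new ones, with compatible values, and imposing finitely many equations which these values satisfy and which imply the old equations in every group. By (D1), it suffices to treat the rewritten system.

\smallskip
\noindent\textbf{The base case.} Suppose that $\cF$ consists of the single vertices. After rewriting, the $i$-th unknown has values $x_i^{m_i}$, with $x_i\in X$ fixed. We may assume that each equation is reduced to the empty word by the same syllable moves for all terms. The validity of these moves is a system of homogeneous linear equations in the $m_i$. Let $e_1,\dots,e_s$ be a basis of its integer solutions, and put $\bar\alpha=\sum t_je_j$. The same moves show that $(x_i^{\alpha_i})_i$ solves $\Sigma$ in $\GG^R$. It dominates every term by (D2).

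\smallskip
In the inductive step we use the notation fixed above. After rewriting, each unknown is low or has its values in $\GG_S$.

\smallskip
\noindent\textbf{Step 1: separating the two kinds of unknown.} Consider an equation, with values $g_1\cdots g_k=1$, and put $a_i=g_1\cdots g_i$, so that $a_0=a_k=1$. The \emph{nodes} of the convex hull of the vertices $a_io$ are these vertices and the branch vertices of the hull. There are at most $2k$ nodes, and we may assume that their configuration is the same for all terms. For each node $p$ choose $\kappa_p\in\GG$ with $p\in\kappa_p\Delta$. Put $d_i=a_i^{-1}\kappa_{a_io}\in\GG_o$, and put $e_{pq}=\kappa_p^{-1}\kappa_q$ for neighbouring nodes $p,q$. If $p_0,\dots,p_r$ are the nodes along $[a_{i-1}o,a_io]$, then
\begin{equation}\label{eq:side}
g_i=d_{i-1}\,e_{p_0p_1}\cdots e_{p_{r-1}p_r}\,d_i^{-1}.
\end{equation}
Introduce unknowns for the $d_i$ and $e_{pq}$, with $d_0=d_k$ and $e_{qp}=e_{pq}^{-1}$. The $k$ equations \eqref{eq:side} imply the original one, because a closed path in a tree cancels freely. If $g_i$ lies in $\GG_S$, then so do all the factors in \eqref{eq:side}, by Lemma \ref{lem:path}. If $g_i$ is low, then so are all the factors, by Lemma \ref{lem:low}. So we may assume that, in each equation, either all unknowns are low or all have their values in $\GG_S$.

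\smallskip
\noindent\textbf{Step 2: splitting off $Z$.} Write each unknown with values in $\GG_S=Q\times Z$ as a product $yz$, where $y$ has values in $Q$ and $z$ in $Z$. Then $z$ is low, and $y$ is low if the original unknown was. Replace each equation of the second kind by its $Q$-component and its $Z$-component, and require every $y$ to commute with every $z$. Now each unknown is low or belongs to $\bar y$, possibly both, and the system consists of:
\begin{itemize}
\item[(a)] equations in the low unknowns;
\item[(b)] equations $r(\bar y)=1$;
\item[(c)] the equations $[y,z]=1$ for $y\in\bar y$ and $z\in\bar z$.
\end{itemize}

\smallskip
\noindent\textbf{Step 3: lifting to a free group.} Apply $\sigma$ to the values of $\bar y$. By Lemma \ref{lem:code}, each term of the sequence gives a solution $(\bar y,\bar v)$ in $\FF$ of a system
\begin{equation}\label{eq:top}
r(\bar y)=\prod_j v_{r,j}^{-1}\,c_{r,j}\,v_{r,j}\ \ \text{for $r$ in (b)},\qquad y=c_y\ \ \text{for low }y\in\bar y,
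\end{equation}
where the words $c_{r,j}\in\ker\pi$ and $c_y$ have bounded length. These words involve boundedly many free generators of $\FF$. So we may assume that they are fixed words in letters $b_1,\dots,b_m$, which for each term stand for distinct free generators. Add one more letter for each canonical generator of $Q$. Let $\bar b$ be the resulting tuple of letters, and let $F$ be the free group on $\bar b$, which is non-abelian. For the $n$-th term, $\bar b$ has a value $\bar b_n$ in $Q$, and these values form low sequences.

For each $n$, map $\FF$ to $F$ by keeping $b_1,\dots,b_m$ and sending every other free generator to a word in the added letters which has the same value in $Q$. This produces a solution in $F$ of the fixed system \eqref{eq:top}. Its $\bar y$-part $\bar w_n(\bar b)$ has the property that $\bar w_n(\bar b_n)$ is the $n$-th value of $\bar y$.

\smallskip
\noindent\textbf{Step 4: induction.} Regard $\bar b$ as further low unknowns, and let $\bar a_n$ be the $n$-th value of the tuple of all low unknowns. Each $\bar a_n$ satisfies (a), together with
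\begin{equation}\label{eq:bottom}
c_{r,j}(\bar b)=1,\qquad y=c_y(\bar b)\ \text{ for low }y\in\bar y,\qquad [b,z]=1\ \text{ for }b\in\bar b,\ z\in\bar z.
\end{equation}
By the inductive hypothesis for $\cF'$, we may assume that one solution $\bar\xi$ of (a) and \eqref{eq:bottom} in $\GG^R$ dominates all the $\bar a_n$. Let $\bar\beta$ be its $\bar b$-part, and let $E$ be the $R$-subgroup generated by $\bar\beta$. By Proposition \ref{prop:free}, after passing to a subsequence, there is a solution of \eqref{eq:top} in $E$, with $\bar b=\bar\beta$, whose $\bar y$-part $\bar\eta$ satisfies
\[(\bar\xi,\bar\eta)\succeq(\bar\xi,\bar w_n(\bar\beta))\succeq(\bar a_n,\bar w_n(\bar b_n))\qquad\text{for all }n.\]
The second relation is (D1).

The tuples $\bar\xi$ and $\bar\eta$ give the same value $c_y(\bar\beta)$ to each low $y\in\bar y$, so together they assign one value to every unknown. This assignment satisfies (a) by the choice of $\bar\xi$. It satisfies (b) by \eqref{eq:top}, since $c_{r,j}(\bar\beta)=1$. It satisfies (c) because the centraliser of the value of $z$ is an $R$-subgroup containing $\bar\beta$, and so contains $E$. It is therefore a solution which dominates every term of the subsequence.
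\end{proof}

\section{Characterisation of limit groups over coherent RAAGs}

\begin{thm}\label{thm:char}
Let $\GG$ be a coherent RAAG. A finitely generated group is a limit group over $\GG$ if and only if it embeds in $\GG^{\BZ[t]}$.
\end{thm}
\begin{proof}
Subgroups of $\GG^{\BZ[t]}$ are fully residually $\GG$, by Corollary \ref{cor:raag}.

Conversely, let $L$ be a limit group over $\GG$, generated by a finite tuple $\bar y$. Choose a finite set $\Sigma$ of relations of $L$ with the same solutions in $\GG$ as the set of all its relations. Choose homomorphisms $h_n:L\to\GG$ such that $h_n$ kills no non-trivial element of length at most $n$. By Theorem \ref{thm:dom}, some solution $\bar\eta$ of $\Sigma$ in $\GG^R$ dominates $h_n(\bar y)$ for infinitely many $n$.

Every image of $\bar\eta$ in $\GG$ satisfies all the relations of $L$, and $\GG^R$ is residually $\GG$. Hence $\bar y\mapsto\bar\eta$ defines a homomorphism $L\to\GG^R$. By (D3), an element of its kernel is killed by infinitely many $h_n$, and so is trivial. Thus $L$ embeds in $\GG^R\cong\GG^{\BZ[t]}$.
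\end{proof}

\end{document}
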